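\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathfrak H}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{\textbf{Convergence of smooth functionals towards Wiener chaos:\\ Poincar\'e inequalities of every order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

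\begin{abstract}
By Chatterjee's second order Poincar\'e inequality, a Gaussian functional whose second derivative is small in operator norm is nearly Gaussian. We prove the non-central counterparts of all orders. If $F$ has unit variance and $E\|D^{k+1}F\|_{\op}^2\le\eps^2$, then the law of $F$ is within a power of $\eps$, in total variation, of the law of a Gaussian polynomial of degree at most $k$. The bound is dimension-free and requires no control of the chaotic expansion or of the lower derivatives. For smooth test functions the exponent approaches the optimal value $1$. For the first two chaoses, which contain all chi-squared combinations and the Rosenblatt laws, we obtain the Wasserstein bound $C\eps\log^4(2+1/\eps)$, which is sharp up to the logarithm. On finite sums of chaoses the derivative condition is also necessary. These results address the problem of Azmoodeh, Peccati and Poly on the convergence of smooth functionals towards the second Wiener chaos. The proofs use localization in place of Stein's method.
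\end{abstract}

\noindent{\bf Keywords}: Malliavin calculus, Wiener chaos, non-central limit theorems, Poincar\'e inequalities, localization.

\noindent{\bf MSC 2020}: 60F05; 60G15; 60H07; 60E15.

\tableofcontents

\section{Introduction}

This paper gives an analytic condition under which a smooth functional of a Gaussian field is close in law to a Gaussian polynomial of prescribed degree. The motivation comes from Azmoodeh, Peccati and Poly \cite{APP}, who asked {\it which analytic conditions are necessary and sufficient for smooth Gaussian functionals to have a limit law in the second Wiener chaos}. They treated sequences in a finite sum of chaoses, with targets given by finitely many chi-squared variables. We allow arbitrary smooth functionals, and targets of any rank and any degree.

\subsection{Overview}

Let $W$ be an isonormal Gaussian process over an infinite-dimensional separable Hilbert space $\HH$, with Malliavin derivative $D$ (see Section \ref{s:prelim}). For $T\in\HH^{\otimes j}$, the operator (or injective) norm is
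\[
\|T\|_{\op}=\sup\{\langle T,h_1\otimes\dots\otimes h_j\rangle:\ \|h_1\|,\dots,\|h_j\|\le1\}.
\]
A random variable is {\it standardized} if it has mean $0$ and variance $1$. We write $d_W$ for the Wasserstein distance. Our model is the following result of Chatterjee and of Nourdin, Peccati and Reinert.

\begin{thm}[See \cite{Cha,NPR}]\label{t:old}
Let $N\sim\mathcal N(0,1)$.

{\rm(A)} Every standardized $F\in\DD^{2,4}$ satisfies
\[
d_W(F,N)\le C\,(E\|D^2F\|_{\op}^4)^{1/4}(E\|DF\|^4)^{1/4}.
\]

{\rm(B)} A standardized sequence $\{F_n\}$ in a fixed chaos converges in law to $N$ if and only if $\|D^2F_n\|_{\op}\to0$ in $L^4$.
\end{thm}

Part (A) is widely used because it only asks for two derivatives of $F$. Let $\PP_k$ be the set of laws of the elements of the sum of the chaoses of orders $0,\dots,k$. Thus $\PP_1$ consists of the Gaussian laws, while $\PP_2$ contains every law of the second chaos. Put
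\begin{equation}\label{e:eps}
\eps_k(F)=\big(E\|D^{k+1}F\|_{\op}^2\big)^{1/2}.
\end{equation}
The Poincar\'e inequality says that $\eps_0(F)$ controls the distance from $F$ to $\PP_0$, and Theorem \ref{t:old} is a statement of the same kind for $\PP_1$. We ask: {\it does $\eps_k(F)$ control the distance from the law of $F$ to $\PP_k$, for every $k$?}

The closest earlier results are the following.

\begin{itemize}
\item[--] Nourdin and Poly \cite{NP1} characterized convergence within the second chaos. The criterion of \cite{APP} uses conditional expectations of the iterated operators $\Gamma_j$, and Krein \cite{Kre} extended it to necessary and sufficient conditions for general targets in the first two chaoses. Rates for particular targets or sequences appear in \cite{ET,AAPS}. The operators $\Gamma_j$ involve repeated inversion of the Ornstein--Uhlenbeck generator, and are hard to compute outside finite sums of chaoses.

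\item[--] Herry, Malicet and Poly \cite{HMP} proved that $\PP_k$ is weakly closed. They also gave a sufficient condition for the degree of a sequence of polynomials to drop in the limit. Related structure theorems are due to De and Servedio \cite{DS}, Assaad \cite{Ass} and Jones \cite{Jon}. All of these concern polynomials of bounded degree.

\item[--] Higher order concentration inequalities \cite{AW,BGS} show that bounds on higher derivatives give $F$ the {\it tails} of a Gaussian polynomial. They do not describe its law.
\end{itemize}

Two natural approaches to our question meet an obstacle.

\begin{itemize}
\item[(a)] One cannot approximate $F$ by its projection on the first $k$ chaoses, as one would for the Hilbert--Schmidt norm. That projection can vanish while $\eps_k(F)$ is arbitrarily small (Example \ref{x:ros}).
\item[(b)] Stein's method starts from a given target. For $k\ge2$ the family $\PP_k$ is infinite-dimensional, and the target has to be found.
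\end{itemize}

Our main result, Theorem \ref{t:main}, gives a positive answer. For every $k\ge2$ and every standardized $F\in\DD^{k+1,2}$,
\[
d_W(F,\PP_k)\le C_k\,\eps_k(F)^{\frac2{k+2}},\qquad
d_{\TV}(F,\PP_k)\le C_k\,\eps_k(F)^{\frac1{k(k+2)}}.
\]
For test functions with $r$ bounded derivatives the exponent is $2r/(2r+k)$, and no exponent above $1$ is possible. In the case raised in \cite{APP}, we reach the optimal exponent in Wasserstein distance:
\[
d_W(F,\PP_2)\le C\,\eps_2(F)\,\log^4\big(2+1/\eps_2(F)\big).
\]

Theorem \ref{t:limits} contains the converses. In a finite sum of chaoses, a bounded sequence has all its limit laws in $\PP_k$ if and only if $\eps_k(F_n)\to0$. For a general sequence bounded in $\DD^{k+2,2}$, the same condition holds if and only if each chaotic component has all its limit laws in $\PP_k$. For the targets of \cite{APP}, finitely many cumulants then identify the limit (Corollary \ref{c:chi}).

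The idea of the proof is to replace the underlying Gaussian measure by one of low rank, without changing finitely many expectations. In low dimension the operator and Hilbert--Schmidt norms are comparable, so obstacle (a) disappears. Reductions of this kind go back to Lov\'asz and Simonovits \cite{LS}; see also \cite{FG}. The fact that the pieces can be kept Gaussian comes from Eldan's stochastic localization \cite{Eld}, in the constrained form used by Klartag \cite{Kla}. We give a short deterministic proof of the version we need.

\begin{rmk}
The approximating polynomial is obtained by an existence argument. We do not know whether the logarithm can be removed, nor the best exponent in $d_W$ when $k\ge3$.
\end{rmk}

\subsection{Plan}

Section \ref{s:prelim} fixes notation and lists the results we quote. Section \ref{s:main} contains the localization argument, the inequalities and the limit theorems. Examples are given in Section \ref{s:ex}. Two lemmas on quadratic polynomials are proved in the Appendix.

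\section{Elements of Gaussian analysis and Malliavin calculus}\label{s:prelim}

Standard facts used without comment can be found in \cite{NPbook,Jan}. The letters $N,N_1,N_2,\dots$ denote independent standard Gaussian variables. Constants $c,C>0$ may change from line to line, and never depend on the dimension of the underlying Gaussian space.

\subsection{Chaoses and Malliavin operators}

We write $\CC_q=\{I_q(f):f\in\HH^{\odot q}\}$ for the $q$th chaos, $J_q$ for the projection onto it, and $\CC_{\le M}=\bigoplus_{q=0}^M\CC_q$. A {\it polynomial functional} is a polynomial in finitely many $W(e_i)$, with the $e_i$ orthonormal. Polynomial functionals are dense in each Sobolev space $\DD^{j,2}$, and
\begin{equation}\label{e:sob}
E\|D^jF\|_{\HS}^2=\sum_{q\ge j}\frac{q!}{(q-j)!}\|J_qF\|_2^2,
\end{equation}
where $\|\cdot\|_{\HS}$ is the norm of $\HH^{\otimes j}$. Since $\|\cdot\|_{\op}\le\|\cdot\|_{\HS}$, the seminorm $\eps_k$ is continuous on $\DD^{k+1,2}$. Its kernel is $\CC_{\le k}$.

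For $0\le\rho\le1$, let $T_\rho=\sum_q\rho^qJ_q$. By Mehler's formula and Jensen's inequality, $T_\rho$ is a contraction of every $L^p$, and $\eps_k(T_\rho F)\le\eps_k(F)$.

\subsection{Distances}

For an integer $r\ge1$, let $\mathcal H_r$ be the set of $\varphi\in C^r(\R)$ with $\|\varphi^{(j)}\|_\infty\le1$ for $1\le j\le r$, and put
\[
d_r(F,G)=\sup_{\varphi\in\mathcal H_r}|E\varphi(F)-E\varphi(G)|.
\]
Then $d_r\le d_1=d_W$, and $d_W$ is the $L^1$ distance between distribution functions. The total variation distance is denoted by $d_{\TV}$. For each of these distances, $d(F,\PP_k)=\inf_{P\in\CC_{\le k}}d(F,P)$. We write $\chi_F(t)=Ee^{itF}$. A {\it limit law} of a sequence is the limit in law of one of its subsequences.

\subsection{Some relevant properties of Gaussian polynomials}

For $f\in\HH^{\odot q}$ and $0\le k<q$, put
\[
\tau_k(f)=\sup\,\langle f,g_0\otimes\dots\otimes g_k\rangle .
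\]
The supremum is over all positive integers $q_0,\dots,q_k$ with sum $q$, and all unit vectors $g_j\in\HH^{\otimes q_j}$. For $k\ge q$, put $\tau_k(f)=0$. Then $\|f\|_{\HS}=\tau_0(f)\ge\tau_1(f)\ge\cdots$.

\begin{propo}\label{p:known}
Let $M\ge1$.
\begin{enumerate}
\item {\rm(Hypercontractivity; see \cite{Jan,NP2}.)} For $F\in\CC_{\le M}$ and $p\ge2$, one has $\|F\|_p\le p^{M/2}\|F\|_2$. A sequence in $\CC_{\le M}$ that converges in law is bounded in every $L^p$.
\item {\rm(Carbery--Wright \cite{CW}.)} A non-zero polynomial functional $F$ of degree at most $M$ satisfies $\mathbb P(|F|\le xE|F|)\le C_Mx^{1/M}$ for all $x>0$.
\item {\rm(Herry--Malicet--Poly \cite{HMP}.)} The set $\PP_M$ is closed under weak convergence.
\item {\rm(Lata{\l}a \cite{Lat}, in the form of Adamczak--Wolff \cite{AW}.)} For $F=\sum_{q=1}^MI_q(f_q)$ and $p\ge2$, the norm $\|F\|_p$ is comparable to
\[
\sum_{q=1}^M\sum_{j=0}^{q-1}p^{(j+1)/2}\tau_j(f_q),
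\]
with constants depending only on $M$.
\end{enumerate}
\end{propo}

Point 4 is usually stated in finite dimension, and extends by density. The upper bounds of Theorem \ref{t:main} use only Points 1 and 2.

\section{Main results}\label{s:main}

Throughout this section, $k\ge2$ is a fixed integer.

\subsection{Reduction to low dimension}

We write $X_n$ for a standard Gaussian vector in $\R^n$.

\begin{lemma}[Gaussian localization]\label{l:loc}
Let $\Phi:\R^n\to\R^m$ be continuous and of polynomial growth. There exist $a\in\R^n$ and a linear map $B:\R^m\to\R^n$ with $\|B\|_{\op}\le1$ such that
\[
E\Phi(a+BX_m)=E\Phi(X_n).
\]
\end{lemma}

\begin{proof}
For $a\in\R^n$ and a symmetric matrix $0\le\Sigma\le I$, put $u(a,\Sigma)=E\Phi(a+\Sigma^{1/2}X_n)$. This function is continuous. Hence, for $\lambda>0$,
\[
U_\lambda(a,\Sigma)=|a|^2+2\Tr\Sigma+\lambda\,|u(a,\Sigma)-u(0,I)|^2
\]
attains its minimum at some $(a,\Sigma)$. We claim that $\Sigma$ has rank at most $m$.

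Otherwise, the range of $\Sigma$ contains a unit vector $e$ satisfying the $m$ linear equations
\begin{equation}\label{e:orth}
E\big[\Phi(a+\Sigma^{1/2}X_n)\langle e,X_n\rangle\big]=0.
\end{equation}
Let $\theta=\Sigma^{1/2}e\ne0$. For $|t|\le1/2$, put
\[
a_t=a+t\theta,\qquad \Sigma_t=\Sigma-t^2\theta\theta^{T}=\Sigma^{1/2}(I-t^2ee^T)\Sigma^{1/2}.
\]
Then $0\le\Sigma_t\le I$. The law $\mathcal N(a_t,\Sigma_t)$ is obtained from that of $a+\Sigma^{1/2}X_n$ by giving the coordinate $y=\langle e,X_n\rangle$ the law $\mathcal N(t,1-t^2)$. By Mehler's formula, the density of $\mathcal N(t,1-t^2)$ with respect to $\mathcal N(0,1)$ is
\[
\sum_{j\ge0}\frac{t^j}{j!}H_j(1)H_j(y)=1+ty+O(|t|^3)\quad\text{in }L^2(\mathcal N(0,1)).
\]
Here $H_j$ is the $j$th Hermite polynomial, and we used $H_2(1)=0$. Together with \eqref{e:orth}, this gives $u(a_t,\Sigma_t)=u(a,\Sigma)+O(|t|^3)$. Therefore
\[
\tfrac12\big(U_\lambda(a_t,\Sigma_t)+U_\lambda(a_{-t},\Sigma_{-t})\big)
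=U_\lambda(a,\Sigma)-t^2|\theta|^2+O(|t|^3),
\]
which contradicts minimality.

The minimum is at most $U_\lambda(0,I)=2n$. As $\lambda\to\infty$, the minimizers thus have a limit point $(a,\Sigma)$, with $u(a,\Sigma)=u(0,I)$ and $\Sigma$ of rank at most $m$. It remains to write $\Sigma=BB^T$.
\end{proof}

\begin{propo}\label{p:red}
Let $F$ be a standardized polynomial functional with $\eps_k(F)\le\eps$. Let $\varphi_1,\dots,\varphi_s:\R\to\R$ be continuous and of polynomial growth, and put $m=s+3$. There is a polynomial $g=g_0+g_1$ on $\R^m$, with $\deg g_0\le k$, such that:
\begin{enumerate}
\item $E\varphi_l(g(X_m))=E\varphi_l(F)$ for $1\le l\le s$;
\item $E\|\nabla^jg_1(X_m)\|_{\HS}^2\le m^k\eps^2$ for $0\le j\le k+1$;
\item $g_0(X_m)$ is centered, with variance in $[1-m^k\eps^2,1]$.
\end{enumerate}
\end{propo}

\begin{proof}
Write $F=f(X_n)$, apply Lemma \ref{l:loc} to
\[
\Phi=\big(f,\ f^2,\ \|\nabla^{k+1}f\|_{\op}^2,\ \varphi_1\circ f,\dots,\varphi_s\circ f\big),
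\]
and put $g(y)=f(a+By)$. Then Point 1 holds and $g(X_m)$ is standardized. Since $B$ is a contraction, $E\|\nabla^{k+1}g(X_m)\|_{\op}^2\le\eps^2$.

A tensor $T$ of order $k+1$ on $\R^m$ satisfies $\|T\|_{\HS}^2\le m^k\|T\|_{\op}^2$, because fixing $k$ indices leaves a vector of norm at most $\|T\|_{\op}$. Let $g_0$ be the part of the Hermite expansion of $g$ of degree at most $k$, and let $g_1=g-g_0$. We obtain Point 2 for $j=k+1$. As $g_1$ only has components of order at least $k+1$, formula \eqref{e:sob} gives it for smaller $j$. Point 3 follows by orthogonality.
\end{proof}

As a first consequence, a functional with small $\eps_k(F)$ has an almost regular law. The integration by parts below is the usual one for polynomials; see \cite{NP2}.

\begin{lemma}\label{l:smooth}
Let $F\in\DD^{k+1,2}$ be non-constant, let $N$ be independent of $F$, and let $\sigma>0$. Then
\[
d_{\TV}(F,F+\sigma N)\le C_k\Big(\frac{\sigma+\eps_k(F)}{\sqrt{\Var F}}\Big)^{\frac1{2k-1}}.
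\]
\end{lemma}

\begin{proof}
We may assume that $F$ is standardized and that $\sigma+\eps<2^{-k-1}$, where $\eps=\eps_k(F)$. Let $\varphi$ be continuous with $|\varphi|\le1$, and put $\psi(x)=\varphi(x)-E\varphi(x+\sigma N)$. We have to bound $|E\psi(F)|$, and by density we may take $F$ to be a polynomial functional. Note that $|\psi|\le2$, and that $\psi$ has the primitive $\Psi(x)=-E\int_x^{x+\sigma N}\varphi$, with $|\Psi|\le\sigma$.

Apply Proposition \ref{p:red} to the single function $\psi$, so that $m=4$. All functions below are evaluated at $X_4$. For $0<\eta\le1$, put
\[
w(v)=\frac{\eta^2}{\eta^2+|v|^2},\qquad V=\frac{\nabla g}{\eta^2+|\nabla g|^2}.
\]
Then $\psi(g)=\psi(g)w(\nabla g)+\langle\nabla(\Psi\circ g),V\rangle$. Gaussian integration by parts gives
\[
|E\psi(F)|=|E\psi(g)|\le2Ew(\nabla g)+\sigma E|\langle X_4,V\rangle-\operatorname{div}V|.
\]
We have $|V|\le1/\eta$, $|\operatorname{div}V|\le4\|\nabla^2g\|_{\HS}/\eta^2$ and $E\|\nabla^2g\|_{\HS}\le k+1$. So the last term is at most $C_k\sigma/\eta^2$.

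Since $w$ is $1/\eta$-Lipschitz, $Ew(\nabla g)\le Ew(\nabla g_0)+2^k\eps/\eta$. The polynomial $|\nabla g_0|^2$ has degree at most $2k-2$ and mean at least $\Var g_0\ge3/4$. By the Carbery--Wright inequality,
\[
Ew(\nabla g_0)=\int_0^\infty\mathbb P(|\nabla g_0|\le x)\frac{2\eta^2x}{(\eta^2+x^2)^2}\,dx\le C_k\eta^{\frac1{k-1}}.
\]
Hence $|E\psi(F)|\le C_k\big(\eta^{1/(k-1)}+(\sigma+\eps)\eta^{-2}\big)$. Take $\eta=(\sigma+\eps)^{(k-1)/(2k-1)}$.
\end{proof}

If $N$ is independent of $(F,G)$, then $d_{\TV}(F+\sigma N,G+\sigma N)\le d_W(F,G)/\sigma$. So, for $F,G\in\DD^{k+1,2}$ with variances at least $v>0$, the lemma gives
\begin{equation}\label{e:tv}
d_{\TV}(F,G)\le C_{k,v}\big(\sigma+\eps_k(F)+\eps_k(G)\big)^{\frac1{2k-1}}+\frac{d_W(F,G)}\sigma,\qquad\sigma>0.
\end{equation}

\subsection{Poincar\'e inequalities of every order}

\begin{thm}\label{t:main}
Let $F\in\DD^{k+1,2}$ be standardized, and let $\eps>0$ satisfy $E\|D^{k+1}F\|_{\op}^2\le\eps^2$.
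\begin{description}
\item[(a)] For every integer $r\ge1$, \ $d_r(F,\PP_k)\le C_{k,r}\,\eps^{2r/(2r+k)}$.
\item[(b)] $d_{\TV}(F,\PP_k)\le C_k\,\eps^{1/(k(k+2))}$.
\item[(c)] If $k=2$, then $d_W(F,\PP_2)\le C\,\eps\log^4(2+1/\eps)$.
\end{description}
\end{thm}

Part (c) needs one more ingredient: a quadratic law is determined, up to a small error, by very few values of its characteristic function. The proof is in the Appendix.

\begin{lemma}\label{l:sample}
There is an absolute constant $C_0$ with the following property. For each $\delta\in(0,1/e]$ there is a set $S_\delta\subset(0,\infty)$ with at most $C_0\log^2(1/\delta)$ elements such that, for all centered polynomial functionals $P_1,P_2$ of degree at most $2$ and variance at most $1$, the inequalities
\[
|\chi_{P_1}(t)-\chi_{P_2}(t)|\le\delta t,\qquad t\in S_\delta,
\]
imply $d_W(P_1,P_2)\le C_0\,\delta\log^2(1/\delta)$.
\end{lemma}

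\begin{proof}[Proof of Theorem \ref{t:main}]
All the distances in the statement are at most $1$, so we may assume that $\eps$ is smaller than a constant depending on $k$ and $r$. We shall prove (a) and (c) with a standardized approximant in $\CC_{\le k}$.

By density there is a standardized polynomial functional $F'$ with $\|F-F'\|_2\le\eps$ and $\eps_k(F')\le2\eps$. In Steps 1--3 we may therefore assume that $F$ is a polynomial functional.

\smallskip
\noindent\underline{Step 1: a comparison principle.} Let $\mathcal V$ be a vector space of Lipschitz functions of dimension at most $s$, and put $\rho=(s+4)^{k/2}\eps$. Call $P$ {\it admissible} if it is a centered polynomial functional of degree at most $k$, with variance in $[1-\rho^2,1]$, such that
\begin{equation}\label{e:adm}
|E\psi(P)-E\psi(F)|\le\rho\Lip(\psi)\qquad\text{for all }\psi\in\mathcal V.
\end{equation}
Given $\varphi\in\mathcal H_r$, apply Proposition \ref{p:red} to a basis of $\mathcal V$ together with $\varphi$. Then $m\le s+4$ and $\|g_1(X_m)\|_2\le\rho$. Hence $P_\varphi=g_0(X_m)$ is admissible, and
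\[
|E\varphi(F)-E\varphi(P_\varphi)|\le\rho .
\]
In particular, admissible variables exist. If $P$ is any one of them, we can pass from $F$ to $P$ through $P_\varphi$ and take the supremum over $\varphi$. This gives
\begin{equation}\label{e:comp}
d_r(F,P)\le\rho+\sup\{d_r(P',P):P'\text{ admissible}\}.
\end{equation}
When $\rho<1$, replacing $P$ by $P/\|P\|_2$ changes the left-hand side by at most $\rho$. It remains to choose $\mathcal V$ so that all admissible variables are close in law.

\smallskip
\noindent\underline{Step 2: proof of (a).} For an integer $n\ge2$, consider the nodes $x_j=j/(n-|j|)$, $|j|\le n-1$. Let $\mathcal V$ consist of the continuous functions that are polynomials of degree at most $r$ between consecutive nodes, and are constant on each of the two remaining half-lines. Its dimension is at most $s=2rn$.

For $0\le j\le n-2$, we have $x_{j+1}-x_j=(1+x_j)(1+x_{j+1})/n$ and $1+x_{j+1}\le2(1+x_j)$. So each interval $I$ between consecutive nodes satisfies $|I|\le2(1+|x|)^2/n$ for all $x\in I$.

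Given $\varphi\in\mathcal H_r$, define $\psi\in\mathcal V$ as follows: $\psi(0)=\varphi(0)$, and on each such $I$ the derivative $\psi'$ is the $L^2(I)$ projection of $\varphi'$ on the polynomials of degree at most $r-1$. The projection preserves integrals, so $\psi=\varphi$ at all the nodes. Its norm on $L^\infty(I)$ depends only on $r$. Hence $\Lip(\psi)\le C_r$ and, by Taylor's formula, $|\varphi'-\psi'|\le C_r|I|^{r-1}$ on $I$. Thus $|\varphi-\psi|\le C_r|I|^r$ on $I$. On the two half-lines, $1+|x|\ge n$ and $|\varphi(x)-\psi(x)|\le|x|$. Altogether,
\[
|\varphi(x)-\psi(x)|\le C_r\,n^{-r}(1+|x|)^{2r},\qquad x\in\R.
\]
By \eqref{e:adm} and hypercontractivity, any two admissible variables satisfy $d_r(P,P')\le C_{k,r}(\rho+n^{-r})$. Now \eqref{e:comp} gives
\[
d_r(F,P)\le C_{k,r}\big(n^{k/2}\eps+n^{-r}\big),
\]
and we take $n=\lceil\eps^{-2/(2r+k)}\rceil$.

\smallskip
\noindent\underline{Step 3: proof of (c).} Let $k=2$, $L=\log(1/\eps)$ and $\delta=(4C_0+8)L^2\eps$. For small $\eps$ we have $\eps\le\delta\le1/e$. Let $\mathcal V$ be spanned by $\cos(tx)$ and $\sin(tx)$, $t\in S_\delta$. We can take $s\le2C_0L^2$, so that $\rho=(s+4)\eps\le\delta/2$.

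Let $P,P'$ be admissible. Applying \eqref{e:adm} to $\cos(tx+\theta)$ for all $\theta$, we get
\[
|\chi_P(t)-\chi_{P'}(t)|\le2\rho t\le\delta t,\qquad t\in S_\delta.
\]
Lemma \ref{l:sample} and \eqref{e:comp} yield $d_W(F,P)\le C\eps L^4$.

\smallskip
\noindent\underline{Step 4: proof of (b).} Let $F$ be general again, and put $\eta=\eps^{2/(k+2)}$. By (a) with $r=1$, there is a standardized $P\in\CC_{\le k}$ with $d_W(F,P)\le C_k\eta$. Apply \eqref{e:tv} with $\sigma=\eta^{(2k-1)/(2k)}\ge\eps$. Since $\eps_k(P)=0$, we obtain $d_{\TV}(F,P)\le C_k\eta^{1/(2k)}$.
\end{proof}

The next statement shows that (c) is sharp up to the logarithm, and that the exponent in (a) is asymptotically optimal as $r\to\infty$.

\begin{propo}\label{p:sharp}
For every $r\ge1$, there exist $c>0$ and standardized $F_n\in\DD^{k+1,2}$ such that $0<\eps_k(F_n)\to0$ and $d_r(F_n,\PP_k)\ge c\,\eps_k(F_n)$.
\end{propo}

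\begin{proof}
Put $\Theta(F)=|\chi_F(1)|^2+|\chi_F(2)-1|^2$. The function $\sqrt\Theta$ is Lipschitz with respect to $d_r$. Let $\Theta_*$ be the infimum of $\Theta$ over $\CC_{\le k}$. A centered Gaussian variable of variance $\log(5/4)$ gives $\Theta=\frac45+(\frac9{25})^2<1$. So $\Theta_*<1$, whereas constants give $\Theta\ge1$.

For non-constant $P\in\CC_{\le k}$, Lemma \ref{l:smooth} with $\sigma=1$ gives
\[
(1-e^{-t^2/2})|\chi_P(t)|\le C_k(\Var P)^{-1/(4k-2)}.
\]
Thus a minimizing sequence has bounded variances. By periodicity we may take its means in $[0,2\pi]$. Since $\PP_k$ is closed, the infimum is attained at some non-constant $P\in\CC_{\le k}$. This variable has a density (let $\sigma\to0$ in Lemma \ref{l:smooth}). Hence $\chi_P(2)\ne1$ and $\Theta_*>0$.

For a polynomial functional $R$, the derivative of $\Theta(P+\delta R)$ at $\delta=0$ is $E[\psi(P)R]$, where
\[
\psi(x)=2\operatorname{Re}\Big(i\,\overline{\chi_P(1)}\,e^{ix}+2i\,\big(\overline{\chi_P(2)}-1\big)e^{2ix}\Big).
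\]
This trigonometric polynomial is non-zero, so $\psi(P)\ne0$ almost surely. We can therefore choose $R$ with $E[\psi(P)R]<0$. For small $\delta>0$ we then have $\sqrt{\Theta(P+\delta R)}\le\sqrt{\Theta_*}-c\delta$, and so $d_r(P+\delta R,\PP_k)\ge c\delta$.

In particular $R\notin\CC_{\le k}$, and $\eps_k(P+\delta R)=\delta\eps_k(R)>0$. As $\PP_k$ is invariant under affine maps, standardizing $P+\delta R$ changes both quantities by bounded factors.
\end{proof}

\subsection{A general criterion}

\begin{thm}\label{t:limits}
Let $F_n=\sum_{q\ge1}I_q(f_{n,q})$ be centered elements of $\DD^{k+1,2}$, bounded in $L^2$. Consider the following properties, as $n\to\infty$:
\begin{description}
\item[(i)] $E\|D^{k+1}F_n\|_{\op}^2\to0$;
\item[(ii)] every limit law of $\{F_n\}$ belongs to $\PP_k$;
\item[(iii)] for each $q$, every limit law of $\{J_qF_n\}$ belongs to $\PP_k$;
\item[(iv)] for each $q$, $\tau_k(f_{n,q})\to0$.
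\end{description}
Then:
\begin{enumerate}
\item Property {\bf(i)} implies the other three. Under {\bf(i)}, convergence in law to a non-constant limit implies convergence in total variation.
\item If $\{F_n\}$ is bounded in $\DD^{k+2,2}$, then {\bf(i)}, {\bf(iii)} and {\bf(iv)} are equivalent.
\item If $\{F_n\}\subset\CC_{\le M}$ for some $M$, then all four properties are equivalent.
\end{enumerate}
\end{thm}

The implication (ii) $\to$ (i) can fail outside finite sums of chaoses (Example \ref{x:rot}). Inside them, it rests on the following reverse inequality, which is in the spirit of the moment bounds of \cite{AG,Lat}.

\begin{lemma}\label{l:rev}
For $F\in\CC_{\le M}$ and $p\ge2$, one has $\eps_k(F)\le C_M\,p^{-(k+1)/2}\|F\|_p$.
\end{lemma}

\begin{proof}
On $\CC_{\le M}$, each $J_q$ is a fixed linear combination of $M+1$ operators $T_\rho$. So $\|J_qF\|_p\le C_M\|F\|_p$. By density, it suffices to treat a polynomial functional $F=f(X_n)\in\CC_q$, with $j:=k+1\le q\le M$.

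Let $v(y)=\sum_{l\le M}c_ly^l$ be a polynomial in one variable. Restricting the Gaussian integral to $[0,\sqrt p]$, we get
\[
\|v(N)\|_p\ge c\int_0^1|v(\sqrt p\,x)|\,dx\ge c_M\max_l|c_l|p^{l/2}.
\]
Consequently
\begin{equation}\label{e:1d}
|Ev^{(j)}(N)|\le C_M\,p^{-j/2}\|v(N)\|_p.
\end{equation}
By polarization, we can choose measurably a unit vector $h=h(x)$ with $|\langle\nabla^jf(x),h^{\otimes j}\rangle|\ge c_M\|\nabla^jf(x)\|_{\op}$. Let $Y$ be a standard Gaussian vector in $h^\perp$, and put
\[
v_x(y)=Ef\big((x+yh+Y)/\sqrt2\big).
\]
The entries of $\nabla^jf$ belong to the chaos of order $q-j$. Mehler's formula thus gives
\[
Ev_x^{(j)}(N)=2^{-q/2}\langle\nabla^jf(x),h^{\otimes j}\rangle.
\]
Apply \eqref{e:1d} to $v_x$, take $p$th powers, and integrate in $x$ against the standard Gaussian measure. By Jensen's inequality, the integral of $\|v_x(N)\|_p^p$ is at most $\|F\|_p^p$. This bounds the $L^p$ norm of $\|D^jF\|_{\op}$, and hence its $L^2$ norm, as claimed.
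\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limits}]
[Proof of (i) $\to$ (ii), and total variation] By Theorem \ref{t:main}(a) and scaling,
\[
d_W(F_n,\PP_k)\le C_k\|F_n\|_2^{k/(k+2)}\eps_k(F_n)^{2/(k+2)}\to0.
\]
Since $\PP_k$ is closed, (ii) follows. Suppose that $F_n$ converges in law to a non-constant limit, which we may take to be some $P\in\CC_{\le k}$. Boundedness in $L^2$ gives $d_W(F_n,P)\to0$ and $\liminf\Var F_n>0$. In \eqref{e:tv}, let $n\to\infty$ and then $\sigma\to0$. This shows that $d_{\TV}(F_n,P)\to0$.

\smallskip
\noindent[Proof of Point 3] Consider the property
\begin{equation}\label{e:growth}
\sup_{p\ge2}\ p^{-k/2}\limsup_{n\to\infty}\|F_n\|_p<\infty.
\end{equation}
Along a subsequence converging in law, all $L^p$ norms converge. So (ii) implies \eqref{e:growth}, by hypercontractivity in $\CC_{\le k}$. Next, \eqref{e:growth} and Lemma \ref{l:rev} give $\limsup_n\eps_k(F_n)\le Cp^{-1/2}$ for every $p\ge2$, which is (i). Finally, \eqref{e:growth} is equivalent to (iv), by Point 4 of Proposition \ref{p:known} and the monotonicity of $\tau_j$ in $j$.

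\smallskip
\noindent[End of the proof of Point 1] By Point 3 applied to $\{J_qF_n\}$, each of (iii) and (iv) is equivalent to
\begin{equation}\label{e:each}
\eps_k(J_qF_n)\to0\quad\text{for every }q.
\end{equation}
For $0<\rho\le1/2$, write $\rho^qJ_q=T_\rho-\sum_{j<q}\rho^jJ_j-\sum_{j>q}\rho^jJ_j$. Bounding the last sum by \eqref{e:sob}, we get
\[
\rho^q\eps_k(J_qF_n)\le\eps_k(F_n)+\sum_{j<q}\eps_k(J_jF_n)+C_{k,q}\,\rho^{q+1}\|F_n\|_2.
\]
Assume (i). Divide by $\rho^q$, let $n\to\infty$ and then $\rho\to0$. This proves \eqref{e:each} by induction on $q$.

\smallskip
\noindent[Proof of Point 2] By \eqref{e:sob}, for $M>k$,
\[
\eps_k\Big(\sum_{q>M}J_qF_n\Big)^2\le\frac{E\|D^{k+2}F_n\|_{\HS}^2}{M-k}.
\]
The right-hand side tends to $0$ as $M\to\infty$, uniformly in $n$. So \eqref{e:each} implies (i).
\end{proof}

\begin{rmk}
Condition (iv) is a higher order form of the contraction condition of Nualart and Peccati \cite{NuP}. In a finite sum of chaoses, its qualitative equivalence with (ii) could also be obtained from \cite{HMP,Lat}. Our argument adds a polynomial rate. Let $F=\sum_{q=1}^MI_q(f_q)$ be standardized, with $M>k$ and $\tau=\max_q\tau_k(f_q)\in(0,1]$. Lemma \ref{l:rev} and Proposition \ref{p:known} give
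\[
\eps_k(F)\le C_M\,p^{-1/2}\big(1+p^{(M-k)/2}\tau\big).
\]
With $p=2\tau^{-2/(M-k)}$, we see that Theorem \ref{t:main} applies with $\eps=C_M\tau^{1/(M-k)}$.
\end{rmk}

We now return to the targets of \cite{APP}, allowing repeated coefficients and linear terms. Let
\begin{equation}\label{e:quad}
Y=\sum_j\Big(\frac{a_j}2(N_j^2-1)+b_jN_j\Big),
\end{equation}
and denote the $r$th cumulant by $\kappa_r$.

\begin{coro}\label{c:chi}
Suppose that the sum \eqref{e:quad} is finite and that some $a_j\ne0$. There is an integer $m$, depending only on the law of $Y$, with the following property. If centered variables $F_n\in\DD^{3,2}\cap L^m$ satisfy
\begin{enumerate}
\item $\kappa_r(F_n)\to\kappa_r(Y)$ for $2\le r\le m$, and
\item $E\|D^3F_n\|_{\op}^2\to0$,
\end{enumerate}
then $d_{\TV}(F_n,Y)\to0$. If $\{F_n\}$ lies in a finite sum of chaoses, both conditions are also necessary for convergence in law to $Y$.
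\end{coro}

\begin{proof}
Let $m_0$ be given by Lemma \ref{l:fin} in the Appendix, and let $m>m_0$ be even. By Condition 1, $\{F_n\}$ is bounded in $L^m$, and each of its limit laws has the same first $m_0$ cumulants as $Y$. By Theorem \ref{t:limits}, each limit law belongs to $\PP_2$. It is therefore the law of $Y$, and the convergence holds in total variation. The converse follows from Point 3 of Theorem \ref{t:limits} and Point 1 of Proposition \ref{p:known}.
\end{proof}

\section{Examples}\label{s:ex}

\begin{ex}[Gaussian matrices with arbitrary covariance]
Let $A=A_0+\sum_{j=1}^nN_jA_j$, where the $A_j$ are deterministic Hermitian matrices of any common size. Put
\[
v=\sup_{|h|=1}\Big\|\sum_{j=1}^nh_jA_j\Big\|_{\HS},\qquad
\sigma_*=\sup_{|h|=1}\Big\|\sum_{j=1}^nh_jA_j\Big\|_{\op}.
\]
Let $f(x)=\int e^{i\xi x}\mu(d\xi)$ be real-valued, where $\mu$ is a finite complex measure with $[f]_{k+1}:=\int|\xi|^{k+1}|\mu|(d\xi)<\infty$. Let $F=\Tr f(A)$, and assume $\Var F>0$.

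By Duhamel's formula and H\"older's inequality for Schatten norms, the derivative of $\Tr e^{i\xi A}$ in Hermitian directions $V_0,\dots,V_k$ has modulus at most $|\xi|^{k+1}\prod_l\|V_l\|_{S_{k+1}}$. Moreover $\|V\|_{S_{k+1}}^{k+1}\le\|V\|_{\HS}^2\|V\|_{\op}^{k-1}$. So Theorem \ref{t:main} applies to the standardized version of $F$, with
\[
\eps=\frac{[f]_{k+1}\,v^2\sigma_*^{k-1}}{\sqrt{\Var F}}.
\]
For the second derivative, the same computation gives $v^2/\sqrt{\Var F}$, the type of quantity that governs the central limit theorems of \cite{Cha}. Suppose now that this ratio is merely bounded, that $\sigma_*\to0$, and that $f$ is fixed with $[f]_3<\infty$. Then every limit law of the standardized statistic has the form \eqref{e:quad}, with a possibly infinite sum, whatever the covariance of the entries.
\end{ex}

\begin{ex}[The role of the operator norm]\label{x:ros}
Let $u$ be smooth, even and bounded, with bounded derivatives, and suppose that $u(N)$ is standardized. Let $(a_{jl})$ be a symmetric $n\times n$ matrix with zero diagonal and $2\sum a_{jl}^2=1$. Put
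\[
F=\sum_{j,l}a_{jl}\,u(N_j)u(N_l),\qquad \iota=\max_j\Big(\sum_la_{jl}^2\Big)^{1/2}.
\]
Then $F$ is standardized and orthogonal to $\CC_{\le3}$, so $E\|D^3F\|_{\HS}^2\ge24$. On the other hand, differentiation and the Cauchy--Schwarz inequality give
\[
\|D^3F\|_{\op}\le C_u\Big(\iota+\max_j\Big|\sum_la_{jl}u(N_l)\Big|\Big).
\]
By Hoeffding's inequality, $\eps_2(F)\le C_u\,\iota\sqrt{\log(2n)}$. If $a_{jl}$ is proportional to $|j-l|^{-\beta}$ with $0<\beta<1/2$, then $\iota=O(n^{-1/2})$, and the limit is known to be a Rosenblatt law. Our condition thus detects a limit of infinite rank in the second chaos, although $J_2F=0$.
\end{ex}

\begin{ex}[Why {\rm(iii)} is needed]\label{x:rot}
The variable $G=N_1\cos N_3+N_2\sin N_3$ is standard Gaussian. Hence $F=G^2-1$ has a centered chi-squared law. It belongs to every $\DD^{j,2}$, but to no finite sum of chaoses. The constant sequence $F_n=F$ therefore satisfies (ii) of Theorem \ref{t:limits} but not (i).
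\end{ex}

\section{Appendix}

By diagonalization, every centered $Y\in\CC_{\le2}$ has the form \eqref{e:quad}, with $\sum_j(a_j^2/2+b_j^2)=\Var Y$. We call the $a_j$ its {\it eigenvalues}. The law of $Y$ is determined by its moments. We have $\chi_Y=e^\ell$, where
\begin{align}
\ell(z)&=-\frac12\sum_j\Big(\log(1-ia_jz)+ia_jz+\frac{b_j^2z^2}{1-ia_jz}\Big),\label{e:ell}\\
\ell''(z)&=-\sum_j\Big(\frac{a_j^2}{2(1-ia_jz)^2}+\frac{b_j^2}{(1-ia_jz)^3}\Big).\label{e:ell2}
\end{align}
These formulas extend $\ell$ and $\chi_Y$ holomorphically to $\operatorname{Re}z>0$.

\begin{proof}[Proof of Lemma \ref{l:sample}]
Put $L=\log(1/\delta)\ge1$.

\smallskip
\noindent\underline{Step 1: one characteristic function.} For $t>0$, let $s(t)=\operatorname{Im}\ell'(t)$ and
\[
\Lambda(t)=-\operatorname{Re}\ell(t)=\sum_j\Big(\frac14\log(1+a_j^2t^2)+\frac{b_j^2t^2}{2(1+a_j^2t^2)}\Big).
\]
Since $x/(1+x)\le\log(1+x)$,
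\[
0\le t\Lambda'(t)\le\sum_j\frac{(a_j^2/2+b_j^2)t^2}{1+a_j^2t^2}\le2\Lambda(t).
\]
In particular, $|\chi_Y|$ is non-increasing on $(0,\infty)$. For $|z-t|\le t/2$, we have $|1-ia_jz|\ge\frac12(1+a_j^2t^2)^{1/2}$, so \eqref{e:ell2} gives $|\ell''(z)|\le16\Lambda(t)/t^2$. On this disc, therefore,
\begin{equation}\label{e:disc}
|\ell'(z)-is(t)|\le\frac{10\Lambda(t)}t,\qquad
\big|e^{-is(t)(z-t)}\chi_Y(z)\big|\le e^{4\Lambda(t)}.
\end{equation}
If $\Var Y\le1$, then $|\ell''|\le1$ on $\R$, and so $|s(t)|\le t$. We write $\chi_l,s_l,\Lambda_l,\ell_l$ for the functions attached to $P_l$, $l=1,2$.

\smallskip
\noindent\underline{Step 2: interpolation.} Let $t_j=\delta(21/20)^j$, and let $n\le CL$ be the least integer with $t_n\ge1/\delta$. The interval $\Delta_j=[\frac78t_j,\frac98t_j]$ contains $[t_j,t_{j+2}]$. With $d=\lceil70L\rceil$, define
\[
S_\delta=\Big\{t_j\Big(1+\frac18\cos\frac{\nu\pi}{4d}\Big):\ 0\le j<n,\ 0\le\nu\le4d\Big\}.
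\]
This set has at most $CL^2$ elements, and it contains $t_0,\dots,t_{n-1}$. We shall prove the following for each $j<n$.
\begin{itemize}
\item[$(*)$] On $[t_j,t_{j+2}]$, the difference $\chi_1-\chi_2$ is a sum of at most two functions $e^{ist}h(t)$, with $s\in\R$, $|h|\le C\delta t_j$ and $|h'|\le CL^2\delta$.
\end{itemize}
Call $j<n$ {\it active} if $\max_l|\chi_l(t_j)|\ge13\delta t_j$.

Suppose first that $j$ is not active. Put $\lambda=\Lambda_l(t_j)$, so that $e^{-\lambda}\le13\delta t_j$. If $\lambda\le2L$, then $\lambda e^{-\lambda}\le26L\delta t_j$. If $\lambda>2L$, then $\lambda e^{-\lambda}\le2L\delta^2\le2L\delta t_j$. On $[t_j,t_{j+2}]$, the function $e^{-is_l(t_j)t}\chi_l(t)$ has modulus at most $e^{-\lambda}$. By \eqref{e:disc}, its derivative has modulus at most $10\lambda e^{-\lambda}/t_j$. This proves $(*)$ for such $j$.

By monotonicity of $|\chi_l|$, the active indices form an initial segment. For active $j$, the hypothesis at the point $t_j$ gives
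\begin{equation}\label{e:active}
|\chi_l(t_j)|\ge12\delta t_j\ge\delta^2,\qquad\text{so that}\quad\Lambda_l(t_j)\le2L,\quad l=1,2.
\end{equation}
Put $h_j(z)=e^{-is_1(t_j)(z-t_j)}(\chi_1(z)-\chi_2(z))$. We show by induction on the active indices that
\begin{gather*}
|s_1(t_j)-s_2(t_j)|\le62L/t_j,\tag{$A_j$}\\
|h_j|\le6\delta t_j\quad\text{and}\quad|h_j'|\le CL^2\delta\quad\text{on }\Delta_j.\tag{$B_j$}
\end{gather*}
Clearly $(B_j)$ implies $(*)$. Also, $(A_0)$ holds because $|s_l(t_0)|\le\delta$.

Assume $(A_j)$. By \eqref{e:disc} and \eqref{e:active}, the function $w\mapsto h_j(t_j(1+w/8))$ is holomorphic and bounded by $2e^{39L}$ for $|w|\le4$. Let $\Pi$ be its Taylor polynomial of degree $d$ at $0$. On $[-1,1]$, the remainder and its derivative are bounded by
\[
2e^{39L}\sum_{\nu>d}\nu4^{-\nu}\le2e^{39L}2^{-d}\le\delta^2\le\delta t_j.
\]
Hence $|\Pi|\le\frac{17}8\delta t_j$ at the points $\cos(\nu\pi/4d)$. Every $\theta\in[0,\pi]$ is within $\pi/(8d)$ of some $\nu\pi/(4d)$. Bernstein's inequality for $\Pi(\cos\theta)$ therefore gives
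\[
\|\Pi\|_\infty\le\tfrac{17}8\delta t_j+\tfrac\pi8\|\Pi\|_\infty,
\]
with norms taken on $[-1,1]$. So $\|\Pi\|_\infty\le5\delta t_j$. Markov's inequality gives $\|\Pi'\|_\infty\le5d^2\delta t_j$, and $(B_j)$ follows.

Now assume $(B_{j-1})$, with $j$ active. On $[t_{j-1},t_j]$ we have $|\chi_1|\ge12\delta t_j$, and hence $|\chi_2/\chi_1-1|\le1/2$. The continuous function $\operatorname{Im}(\ell_2-\ell_1)$ thus varies by at most $\pi/3$ on this interval, whose length is $t_j/21$. So the interval contains a point $t^*$ with $|s_1(t^*)-s_2(t^*)|\le22/t_j$. By \eqref{e:disc} and \eqref{e:active}, $|s_l(t^*)-s_l(t_j)|\le20L/t_j$. This proves $(A_j)$ and completes the induction.

\smallskip
\noindent\underline{Step 3: Fourier inversion.} Let $H$ be the difference of the distribution functions of $P_1$ and $P_2$. Then $d_W(P_1,P_2)=\|H\|_1$, and
\[
\widehat H(t):=\int e^{itx}H(x)\,dx=\frac{i(\chi_1(t)-\chi_2(t))}t.
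\]
Fix an even Schwartz function $K$ such that $\widehat K=1$ on $[-1,1]$ and $\widehat K=0$ outside $[-\frac{21}{20},\frac{21}{20}]$. With $K_j(x)=t_jK(t_jx)$, write
\[
H=H*K_0+\sum_{j<n}H*(K_{j+1}-K_j)+(H-H*K_n).
\]
Since $\int H=0$ and $\int|xH(x)|\,dx\le1$, the first term has $L^1$ norm at most $\|K_0'\|_1\le C\delta$. Since $H$ has total variation at most $2$, the last term has $L^1$ norm at most $C/t_n\le C\delta$.

The Fourier transform of the $j$th middle term is supported in $t_j\le|t|\le t_{j+2}$. By $(*)$, its part on $t>0$ is a sum of at most two functions $e^{ist}u(t)$, where $u$ is $C^1$, is supported in $[t_j,t_{j+2}]$, and satisfies $|u|\le C\delta$ and $|u'|\le CL^2\delta/t_j$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the inverse transform of such a function has $L^1$ norm at most
\[
C\big(\|u\|_2\|u'\|_2\big)^{1/2}\le CL\delta.
\]
The part on $t<0$ is handled by conjugation. Summing over the $n\le CL$ values of $j$ gives $\|H\|_1\le C\delta L^2$.
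\end{proof}

The last lemma adapts the polynomial argument of \cite{NP1} to the presence of linear terms.

\begin{lemma}\label{l:fin}
Let $Y$ be as in Corollary \ref{c:chi}. There is an integer $m_0$ such that every centered $Y'\in\CC_{\le2}$ with $\kappa_r(Y')=\kappa_r(Y)$ for $r\le m_0$ has the law of $Y$.
\end{lemma}

\begin{proof}
The non-zero eigenvalues are determined by the law, since the poles of \eqref{e:ell2} are exactly the points $-i/a_j$. Let $2\alpha$ be the least modulus of a non-zero eigenvalue of $Y$. An element of $\CC_{\le2}$ with the same variance as $Y$ has at most $n_0=\lceil2\Var Y/\alpha^2\rceil$ eigenvalues of modulus at least $\alpha$. Put $\beta=\alpha/(2n_0+1)$.

We first claim that, for $m_0$ large, $Y'$ has no eigenvalue with modulus in $[\beta,\alpha]$. Otherwise, by the method of moments, $Y$ is the limit in law of variables
\[
\tfrac12a^{(m)}(N^2-1)+b^{(m)}N+U_m
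\]
of variance $\Var Y$, where $\beta\le|a^{(m)}|\le\alpha$, and $U_m\in\CC_{\le2}$ is centered and independent of $N$. Pass to a subsequence and use the closedness of $\PP_2$. We obtain a representation of the law of $Y$ with an eigenvalue of modulus in $[\beta,\alpha]$, which is impossible.

Take also $m_0\ge4n_0+4$. For a polynomial $Q=\sum_{r\ge2}q_rx^r$, formula \eqref{e:ell} gives
\[
\mathcal L_Y(Q):=\sum_{r\ge2}\frac{2q_r\kappa_r(Y)}{(r-1)!}=\sum_j\Big(Q(a_j)+b_j^2\,\frac{Q'(a_j)}{a_j}\Big),
\]
where $Q'(x)/x$ is read as a polynomial. The same holds for $Y'$. Let $R$ be the monic polynomial whose roots are the eigenvalues of $Y$ and $Y'$ of modulus greater than $\alpha$, and put $Q=x^4R^2$. Then $\deg R\le2n_0$ and $\deg Q\le m_0$, so $\mathcal L_{Y'}(Q)=\mathcal L_Y(Q)=0$.

For $0<|x|<\beta$, we have $|xR'(x)/R(x)|\le2n_0\beta/(\alpha-\beta)=1$. For such $x$, both $Q(x)$ and
\[
Q'(x)/x=x^2R(x)^2\big(4+2xR'(x)/R(x)\big)
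\]
are positive. Hence $Y'$ has no eigenvalue with modulus in $(0,\beta)$.

It follows that $\mathcal L_Y$ and $\mathcal L_{Y'}$ vanish on all multiples of $Q$. For $r\ge2$, the remainder of $x^r$ modulo $Q$ is divisible by $x^2$ and has degree less than $m_0$. So $\mathcal L_Y(x^r)=\mathcal L_{Y'}(x^r)$. All the cumulants of $Y$ and $Y'$ therefore agree, and so do their laws.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AW} R. Adamczak and P. Wolff. Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. {\it Probab. Theory Related Fields} 162 (2015).
\bibitem{AG} M. Arcones and E. Gin\'e. On decoupling, series expansions, and tail behavior of chaos processes. {\it J. Theoret. Probab.} 6 (1993).
\bibitem{AAPS} B. Arras, E. Azmoodeh, G. Poly and Y. Swan. A bound on the Wasserstein-2 distance between linear combinations of independent random variables. {\it Stochastic Process. Appl.} 129 (2019).
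\bibitem{Ass} O. J. Assaad. Weak limits of multiple Wiener integrals: representation, extraction, and realization. arXiv:2608.12492.
\bibitem{APP} E. Azmoodeh, G. Peccati and G. Poly. Convergence towards linear combinations of chi-squared random variables: a Malliavin-based approach. {\it S\'eminaire de Probabilit\'es XLVII}, Lecture Notes in Math. 2137 (2015).
\bibitem{BGS} S. Bobkov, F. G\"otze and H. Sambale. Higher order concentration of measure. {\it Commun. Contemp. Math.} 21 (2019).
\bibitem{CW} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. {\it Math. Res. Lett.} 8 (2001).
\bibitem{Cha} S. Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. {\it Probab. Theory Related Fields} 143 (2009).
\bibitem{DS} A. De and R. Servedio. Efficient deterministic approximate counting for low-degree polynomial threshold functions. {\it Proc. STOC} (2014).
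\bibitem{ET} P. Eichelsbacher and C. Th\"ale. Malliavin--Stein method for variance-gamma approximation on Wiener space. {\it Electron. J. Probab.} 20 (2015).
\bibitem{Eld} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. {\it Geom. Funct. Anal.} 23 (2013).
\bibitem{FG} M. Fradelizi and O. Gu\'edon. A generalized localization theorem and geometric inequalities for convex bodies. {\it Adv. Math.} 204 (2006).
\bibitem{HMP} R. Herry, D. Malicet and G. Poly. Limit distributions for polynomials with independent and identically distributed entries. arXiv:2412.06749.
\bibitem{Jan} S. Janson. {\it Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{Jon} C. Jones. Regularity lemma for Gaussian polynomials. arXiv:2610.16180.
\bibitem{Kla} B. Klartag. Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets. {\it J. Geom. Anal.} 28 (2018).
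\bibitem{Kre} C. Krein. Weak convergence on Wiener space: targeting the first two chaoses. {\it ALEA} 16 (2019).
\bibitem{Lat} R. Lata{\l}a. Estimates of moments and tails of Gaussian chaoses. {\it Ann. Probab.} 34 (2006).
\bibitem{LS} L. Lov\'asz and M. Simonovits. Random walks in a convex body and an improved volume algorithm. {\it Random Structures Algorithms} 4 (1993).
\bibitem{NPbook} I. Nourdin and G. Peccati. {\it Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert. Second order Poincar\'e inequalities and CLTs on Wiener space. {\it J. Funct. Anal.} 257 (2009).
\bibitem{NP1} I. Nourdin and G. Poly. Convergence in law in the second Wiener/Wigner chaos. {\it Electron. Commun. Probab.} 17 (2012).
\bibitem{NP2} I. Nourdin and G. Poly. Convergence in total variation on Wiener chaos. {\it Stochastic Process. Appl.} 123 (2013).
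\bibitem{NuP} D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. {\it Ann. Probab.} 33 (2005).
\end{thebibliography}

\end{document}
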